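\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bC}{\mathbf C}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\sub}{\subset}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
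\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[$\ZZ$-stable curves and nonspecial divisors]{$\ZZ$-stable curves and curves with nonspecial divisors in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the moduli spaces of smoothable curves with nonspecial divisors and Smyth's space $\ov{M}_{g,n}(\ZZ)$, for the assignment of unmarked components, are torus GIT quotients of one quasiprojective scheme. We describe the semistable curves for every character. It follows that $\ov{M}_{g,n}(\ZZ)$ is projective over $\Z$ for all $g,n\ge 1$. The blow-down of the Weierstrass divisor, constructed by Johnson and Polishchuk for $g=n=2$, becomes in general a finite sequence of wall-crossings. For $g\ge 2$ we determine exactly when their composition is a morphism, and which combinations of the classes $\la$ and $\psi_i$ are ample on $\ov{M}_{g,n}(\ZZ)$.
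\end{abstract}

\maketitle

\section*{Introduction}

Two kinds of birational models of $\MM_{g,n}$ allow very singular curves but require a marked point on each irreducible component. The first is Smyth's stack $\ov{\MM}_{g,n}(\ZZ)$, whose points are obtained from DM-stable curves by collapsing the unmarked components \cite{Smyth}. It is proper over $\Z$, but its construction provides no ample line bundle. The second is due to Polishchuk \cite{P-ainf,P-krich}. Given $\ba\in\Z_{\ge0}^n$ with $\sum a_i=g$, one takes the curves with $h^1(\sum a_ip_i)=0$, adds tangent vectors at the marked points, and forms a GIT quotient $\ov{\UU}^{ns}_{g,n}(\ba)$ by $\G_m^n$. This model is projective, but it omits the Weierstrass divisor $\WW_\ba$ of curves on which $\sum a_ip_i$ is special.

The relation between the two is understood in low genus. The coarse space $\ov{M}_{g,n}(\ZZ)$ is known to be projective for $g=0$ (see \cite{Boggi}, \cite[Sec.\ 5]{P-ainf}), and for $g=1$ over $\Z[1/6]$ (see \cite{P-g1}). For $g=2$ and $\ba=(2)$, Polishchuk \cite{P-contr} showed that the natural rational map
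$$\phi_\ba:\ov{\MM}_{g,n}(\ZZ)\dashrightarrow\ov{\UU}^{ns}_{g,n}(\ba)$$
is a morphism contracting $\WW_\ba$ to a point. Johnson and Polishchuk \cite{JP} proved the same for $\ba=(1,1)$ over $\Z[1/6]$, and deduced that $\ov{M}_{2,2}(\ZZ)$ is projective over $\Q$. These proofs use explicit equations or a list of all the singularities that occur. We know of no earlier projectivity result for $\ov{M}_{g,n}(\ZZ)$ with $g\ge3$.

Here we treat all $g,n\ge1$ over $\Z$. We drop the vanishing of $h^1$ and consider the stack $\wt{\UU}_{g,n}$ of all reduced pointed curves with $p_1+\ldots+p_n$ ample, equipped with nonzero tangent vectors. We first prove that its coarse space is quasiprojective, with the dual Hodge class $-\la$ ample, and that for every $\chi\in\Q^n$ the GIT quotient defined by
$$L_\chi=\chi_1\psi_1+\ldots+\chi_n\psi_n-\la$$
is projective. A curve is semistable exactly when $\chi$ lies in an explicit polyhedron attached to it (Theorem \ref{GIT-thm}). Polishchuk's quotients appear for $\chi$ near the point $\bigl(\binom{a_i+1}{2}\bigr)_i$ (Proposition \ref{ns-prop}).

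Next, let $\bC_{g,n}\sub\R^n$ be the region given by
$$\begin{array}{ll}
\chi_i>g^2 \ \text{ for all } i & \text{if } n\neq2,\\[1mm]
\chi_1,\chi_2>(g-1)^2, \ \ \chi_1+\chi_2>\binom{g+1}{2}\quad & \text{if } n=2.
\end{array}$$
We show that for $\chi\in\bC_{g,n}$ the smoothable semistable curves are precisely the $\ZZ$-stable ones. Hence $\ov{M}_{g,n}(\ZZ)$ is always projective over $\Z$ (Theorem \ref{projective-thm}). The bounds are optimal: for $g\ge2$, in any characteristic, $\sum\chi_i\psi_i-b\la$ is ample on $\ov{M}_{g,n}(\ZZ)$ if and only if $b>0$ and $\chi/b\in\bC_{g,n}$ (Theorem \ref{cone-thm}). We do not address whether these classes span the N\'eron--Severi space.

Finally, we extend the blow-down theorem of \cite{JP}. For every $\ba$ the map $\phi_\ba$ is a composition of wall-crossings between projective modular compactifications, none of which changes the complement of $\WW_\ba$ (Corollary \ref{wall-cor}). For $g\ge2$ it is regular if and only if $\ba=(2)$ or $\ba=(1,1)$, and in these cases it is regular over all of $\Spec(\Z)$. Over $\C$ we also find its exact indeterminacy locus in $M_{g,n}$ (Theorem \ref{regular-thm}).

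Our main tool is a classification of all extensions of a curve over a discrete valuation ring (Proposition \ref{models-prop}), which takes the place of the classification of singularities. Several other ingredients are borrowed. The GIT picture is modeled on the genus $1$ case in \cite{P-g1}, and our use of the Krichever map follows \cite{P-krich}. The approach to projectivity through the Nakai--Moishezon criterion is Koll\'ar's \cite{Kollar}. The idea of rescaling tangent vectors by an equation of $\WW_\ba$ comes from \cite{P-contr,JP}.

\medskip

{\it Convention}. We assume $g,n\ge1$, and the base is $\Spec(\Z)$ unless stated otherwise. Curves are projective, reduced and connected, and genus means arithmetic genus. We give $\ov{\MM}_{g,n}(\ZZ)$ the reduced structure, which does not affect projectivity. A stack of finite type with finite diagonal has a coarse moduli space \cite{KM}, denoted by the corresponding roman letter. A multiple of any line bundle descends to this space, and ampleness refers to the descended bundle. Line bundles are written additively.

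\section{Moduli of curves with ample marked divisor}

\subsection{Laurent expansions and gaps}\label{gaps-sec}

Let $\UU_{g,n}$ be the stack of curves $C$ of genus $g$ with distinct smooth points $p_1,\ldots,p_n$ such that $D=p_1+\ldots+p_n$ is ample. It is algebraic and locally of finite type (see \cite[App.\ B]{Smyth}), and its diagonal is affine since the curves are polarized. Let $\wt{\UU}_{g,n}\to\UU_{g,n}$ be the torsor under $T=\G_m^n$ of nonzero tangent vectors at the $p_i$, and let $\VV_{g,n}\sub\UU_{g,n}$ be the closure of $\MM_{g,n}$. We denote by $\psi_i$ the cotangent line at $p_i$, and we set $-\la=\det H^1(C,\OO)$. For $\chi\in\R^n$ we write $|\chi|=\sum\chi_i$.

We recall the Krichever correspondence (cf.\ \cite[Sec.\ 6]{SW}, \cite[Sec.\ 1]{P-krich}). For a ring $R$ set
$$H_R=\bigoplus_{i=1}^nR((t_i)),\qquad H_{\ge m}=\bigoplus_{i=1}^nt_i^mR[[t_i]].$$
We view $t_i^m$ as an element of $H_R$ whose other components are zero. A family over $R$ with formal parameters $t_i$ at $p_i$ gives a subalgebra $A=\OO(C\setminus D)\sub H_R$. One has $A\cap H_{\ge0}=R$, and $Q=H_R/(A+H_{\ge0})$ is the projective module $H^1(C,\OO)$ of rank $g$.

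Conversely, let $A\sub H_R$ be a subalgebra such that $A\cap H_{\ge0}=R$ and $Q$ is finitely generated. Assume that $R$ is Noetherian or $Q$ is projective. The modules $F_m=A\cap H_{\ge-m}$ satisfy $F_m/F_{m-1}=R^n$ for $m\gg0$. Hence $\Proj(\bigoplus F_m)$ is a projective $R$-scheme, obtained from $\Spec(A)$ by adding an ample divisor that consists of $n$ disjoint sections with formal parameters $t_i$. If $Q$ is projective of rank $g$, then $A/R$ is a direct summand of $H_R/H_{\ge0}$. In this case the construction is flat and commutes with base change, so it gives a family in $\UU_{g,n}$.

For a set $S$ of $g$ pairs $(i,m)$, with $1\le i\le n$ and $m\ge1$, define the {\it Pl\"ucker coordinate} and its weight by
$$P_S=\bigwedge_{(i,m)\in S}[t_i^{-m}]\in\det H^1(C,\OO),\qquad w(S)=\sum_{(i,m)\in S}m\be_i\in\Z^n.$$
The elements $P_S$ generate $\det H^1(C,\OO)$.

Order the pairs $(i,m)$ first by $m$ and then by $i$. For a curve over a field, call $(i,m)$ a {\it gap} if $[t_i^{-m}]$ is not a linear combination of the preceding classes. Equivalently, no element of $A$ has leading term $t_i^{-m}$. The set $G$ of gaps has $g$ elements and does not depend on the parameters.

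\begin{lem}\label{gap-lem}
(i) Let $g_i$ be the number of gaps at $p_i$. The $j$th of them is at most $2j-1$. In particular, $w_i(G)\le g_i^2$, $|w(G)|\le g^2$ and $h^1((2g-1)D)=0$.

\noindent
(ii) Consider a family over an integral base with generic set of gaps $G$. Then $P_G$ defines a section of $L_{w(G)}$, which is nonzero exactly at the points with the set of gaps $G$.
\end{lem}

\begin{proof}
(i) Multiplying functions, we see that the nongaps at $p_i$ are closed under addition. So if $l$ is the $j$th gap and $0<m<l$, then $m$ or $l-m$ is a gap. Thus $j-1\ge(l-1)/2$.

\noindent
(ii) A change of parameters rescales $[t_i^{-m}]$ and adds multiples of the classes $[t_i^{-l}]$ with $l<m$. At the generic point the latter are combinations of the classes of gaps preceding $(i,m)$. Hence $P_G\otimes\prod dt_i^{w_i(G)}$ is independent of the parameters. The rank of the classes in an initial segment of our order cannot increase under specialization. It stays the same for all initial segments if and only if $P_G$ remains nonzero.
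\end{proof}

By (i), the graded algebra $\bigoplus F_m/F_{m-1}$ of a curve is generated in degrees $<4g$. So our curves form a bounded family, and $\UU_{g,n}$ is of finite type.

\subsection{Models over a discrete valuation ring}

A point of the normalization $\wt{C}$ is {\it distinguished} if it lies over a marked or a singular point. Let $I(C)$ be the set of $i$ such that the component of $\wt{C}$ containing $p_i$ is $\P^1$ with exactly one other distinguished point $q_i$ (over the algebraic closure). Since $g\ge1$, the point $q_i$ lies over a singular point, and all other components of $\wt{C}$ are DM-stable with respect to their distinguished points. For $i\in I(C)$, a {\it standard parameter} at $p_i$ is a rational function on that component with divisor $p_i-q_i$. We call $r\in\R^n$ {\it admissible} for $C$ if $r_i\ge0$ for all $i\notin I(C)$.

Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. A {\it model} of $C\in\UU_{g,n}(K)$ is an extension of $C$ to an object of $\UU_{g,n}(R)$. After a finite extension of $K$ we may assume that $\wt{C}$ is smooth, that its distinguished points are rational, and that its stable components have DM-stable models. Let $\YY$ be the disjoint union of these models. For $i\notin I(C)$ let $t_i$ be a local equation of the section $p_i\sub\YY$ at its closed point. For $i\in I(C)$ let $t_i$ be a standard parameter.

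\begin{prop}\label{models-prop}
(i) For each admissible $r\in\Z^n$ there is a unique model $\CC^r$ on which the $u_i=\pi^{-r_i}t_i$ are formal parameters. Every model has this form.

\noindent
(ii) One has $I(\CC^r_k)=I(C)\cup\{i\mid r_i>0\}$. For $i$ in this set, $u_i$ is a standard parameter on $\CC^r_k$.
\end{prop}

\begin{proof}
Set $A_K=\OO(C\setminus D)$ and $H_R=\bigoplus R((u_i))$.

{\bf Step 1}. The algebra $A$ of a model with parameters $u_i$ satisfies $A/\pi A\sub H_k$. So $A=A_K\cap H_R$, which proves uniqueness.

For existence, define $A$ by this formula. For each $i\notin I(C)$, blow up $\YY$ at the closed point of the section $p_i$, $r_i$ times in succession. For each $i\in I(C)$, add a copy of $\P^1_R$ with coordinate $u_i$. We get a proper flat model $\YY^r$ of $\wt{C}$ with parameters $u_i$. In particular, $A[1/\pi]=A_K$.

Let $J$ be the ideal sheaf of the closure in $\YY^r$ of the conductor subscheme. This closure misses $D$, and $B=H^0(\YY^r\setminus D,J)$ is contained in $A$. The module $H_R/(B+H_{\ge0})$ embeds into $H^1(\YY^r,J)$, so $H_R/(A+H_{\ge0})$ is finitely generated. The construction of Section \ref{gaps-sec} now gives a flat projective $R$-scheme with generic fiber $C$. Its special fiber is reduced since $A/\pi A\sub H_k$, and connected by Zariski's connectedness theorem. So it is a model.

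{\bf Step 2}. Let $\CC$ be any model. We claim that the rational map $\CC\dashrightarrow\YY$, defined on the stable components, is regular on the smooth locus of $\CC$ over $R$. We use the following observation.

\smallskip
$(*)$ {\it Let $\CC'$ be a smooth separated $R$-curve whose generic fiber is open in a stable component of $\wt{C}$ and contains no distinguished points. If $\CC'_k\simeq\G_m$ and $\CC'\to\YY$ is regular, then it contracts $\CC'_k$.}
\smallskip

Indeed, otherwise $\CC'\to\YY$ is an open embedding by Zariski's main theorem. Its image misses the nodes and the distinguished sections, which contradicts the stability of $\YY_k$.

Suppose the map is undefined at a smooth point $x\in\CC_k$, and resolve it near $x$ by a minimal sequence of blow-ups. The last exceptional curve $E$ dominates a component of $\YY_k$. The two curves define the same valuation, so $E$ has multiplicity $1$ in the special fiber. Hence $E$ meets the rest of the fiber in one point. It also meets at most one marked section. Deleting the rest of the fiber, the marked sections, and if necessary one more point of $E$, we get a contradiction with $(*)$. This proves the claim.

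It follows that for $i\notin I(C)$ the divisor of $t_i$ on $\CC$, near the closed point of $p_i$, is $p_i+r_i\CC_k$ with $r_i\ge0$. For $i\in I(C)$ the same holds with $r_i\in\Z$, because the pole of $t_i$ lies over the nonsmooth locus. Thus $\CC=\CC^r$, and (i) is proved.

{\bf Step 3}. Let $i\notin I(C)$ and $r_i=0$. Then the map to $\YY$ is \'etale along $p_i$, so it does not contract the component of $\CC^r_k$ through $p_i$. By $(*)$, $i\notin I(\CC^r_k)$.

In the remaining cases $r-\be_i$ is admissible. Let $m\ge2g$. By Lemma \ref{gap-lem}(i), the algebra of $\CC^{r-\be_i}$ contains an element $f$ that differs from $(\pi u_i)^{-m}$ by a series with poles of order $<2g$. Then $\pi^mf$ lies in $A$ and reduces to $u_i^{-m}\in H_k$. On the other hand, the $i$th components of elements of $A_K$ lie in $R((\pi u_i))[1/\pi]$, so those of elements of $A/\pi A$ are Laurent polynomials in $u_i$. Therefore, the localization of $A/\pi A$ at $u_i^{-2g}$ is $k[u_i,u_i^{-1}]$. This means that $i\in I(\CC^r_k)$ and that $u_i$ is standard.
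\end{proof}

\begin{cor}\label{models-cor}
(i) The stack $\wt{\UU}_{g,n}$ is separated, with finite diagonal.

\noindent
(ii) The condition $i\in I(C)$ is closed.

\noindent
(iii) If a family over a smooth projective curve $B$ over an algebraically closed field has $i\notin I(C)$ generically, then $\deg_B\psi_i\ge0$.

\noindent
(iv) The stack $\ov{\MM}_{g,n}(\ZZ)$ is the open substack of $\VV_{g,n}$ given by $I(C)=\emptyset$.
\end{cor}

\begin{proof}
(i) Tangent vectors over $K$ extend to nowhere vanishing ones on $\CC^r$ for at most one $r$. So the diagonal is proper, and it is also affine.

\noindent
(ii) The condition is constructible, since over an integral base the pointed normalizations form a smooth family after a dominant base change of finite type. It is stable under specialization by Proposition \ref{models-prop}(ii).

\noindent
(iii) After a finite base change, the component of the generic normalization containing $p_i$ extends to a DM-stable family over $B$, with cotangent line $\psi'_i$. The $\psi$-classes are nef on the moduli of DM-stable curves in every characteristic \cite[Thm.\ 0.4]{Keel}. By Proposition \ref{models-prop}(i), $\psi_i=\psi'_i+\sum_{b\in B}r_i(b)\,b$ with all $r_i(b)\ge0$.

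\noindent
(iv) By definition, a $\ZZ$-stable curve is smoothable and is obtained from a DM-stable one by replacing the maximal connected unmarked subcurves with singular points. So it lies in $\VV_{g,n}$ and has $I(C)=\emptyset$. The substack $I(C)=\emptyset$ of $\VV_{g,n}$ is irreducible. It is separated, since only the model $\CC^0$ belongs to it. By \cite{Smyth}, $\ov{\MM}_{g,n}(\ZZ)$ is open in it and proper, so the two coincide.
\end{proof}

\subsection{Curves with prescribed gaps}

Let $k$ be an algebraically closed field, and let $G$ be the set of gaps of some curve over $k$. Let $\wt{\UU}[G]\sub\wt{\UU}_{g,n}\otimes k$ be the locally closed substack where $P_G\neq0$ and each class $[t_i^{-m}]$ with $(i,m)\notin G$ is a combination of the preceding classes from $G$. In characteristic zero, results like the next one are proved in \cite{P-krich} (see Theorem D there); the idea goes back to Pinkham \cite{Pinkham}.

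\begin{lem}\label{affine-lem}
The coarse space of $\wt{\UU}[G]$ is affine, and the diagonal subgroup $\G_m\sub T$ acts on its ring of functions with nonnegative weights.
\end{lem}

\begin{proof}
Once formal parameters are chosen, $A$ has a unique basis consisting of $1$ and of elements
\begin{equation}\label{basis-eq}
f_i[-m]=t_i^{-m}+\sum_{j,q}\alpha_{ij}[-m,q]\,t_j^q,\qquad (i,m)\notin G.
\end{equation}
Here either $q\ge0$ or $(j,-q)$ is a gap preceding $(i,m)$, and $\alpha_{ii}[-m,0]=0$. By Section \ref{gaps-sec}, curves in $\wt{\UU}[G]$ with formal parameters form a closed subscheme of the infinite-dimensional affine space with coordinates $\alpha_{ij}[-m,q]$. The $T$-weight of this coordinate is $m\be_i+q\be_j$. All these weights are nonnegative on the diagonal subgroup, which proves the second assertion. They are positive on the one-parameter subgroup $(2gn+1,\ldots,2gn+n)$, and we use the latter grading below.

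Choose $m\in\{2g,2g+1\}$ invertible in $k$. Let $Y\to\wt{\UU}[G]$ parametrize parameters modulo $t_i^{m+2}$ that are compatible with the tangent vectors. This is a torsor under a unipotent group $\Gamma$, of dimension $d$ say, whose coordinates have positive degrees. The function $f_i[-m]$ depends only on the truncated parameters. Since $m$ is invertible, they lift uniquely to formal parameters with $\alpha_{ii}[-m,q]=0$ for all $i$ and all $q>0$. So $Y$ is a closed subscheme of the above affine space. Thus, $Y$ is a positively graded affine scheme of finite type. Let $o$ be its vertex.

The stabilizer of $o$ in $\Gamma$ is finite by Corollary \ref{models-cor}(i). Being $\G_m$-invariant, it is supported at $1$. Hence we can choose homogeneous functions $h_1,\ldots,h_d$ on $Y$ of positive degrees such that the functions $h_j(\gamma o)$ vanish simultaneously only at $\gamma=1$. Consider the morphism
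$$\Gamma\times Y\to\A^d\times Y:\ (\gamma,y)\mapsto(h_1(\gamma y),\ldots,h_d(\gamma y),y).$$
It respects the gradings, and its fiber over the vertex is supported at the vertex. By the graded Nakayama lemma it is finite, and since $\dim\Gamma=d$, it is surjective. Restricting over $0\times Y$, we deduce that the affine scheme $\{h_1=\ldots=h_d=0\}\sub Y$ is finite and surjective over $[Y/\Gamma]=\wt{\UU}[G]$. By Chevalley's theorem, the coarse space is affine.
\end{proof}

\section{GIT stabilities on $\wt{\UU}_{g,n}$}

\subsection{A projective compactification}

We compactify $\wt{\UU}_{g,n}$ by an algebraic cut (cf.\ \cite{EG}). Let $\XX$ be the stack classifying a family in $\UU_{g,n}$, a line bundle $N$ on the base, isomorphisms $\psi_i\simeq N$ for all $i$, and a section $z$ of $N$, such that at every point
\begin{equation}\label{cut-eq}
z\neq0\quad\text{or}\quad I(C)\neq\{1,\ldots,n\}.
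\end{equation}
This is an open substack of $[(\wt{\UU}_{g,n}\times\A^1)/\G_m]$, and the locus $z\neq0$ in it is $\wt{\UU}_{g,n}$. The torus $T$ acts on $\XX$ by rescaling the isomorphisms.

\begin{lem}\label{proper-lem}
The stack $\XX$ is proper over $\Z$, with finite diagonal.
\end{lem}

\begin{proof}
We check the valuative criterion. Given a $K$-point, index the lattices in $N_K$ by $s\in\Z$ in increasing order. They correspond to the vectors $r=r^0+s(1,\ldots,1)$ for some fixed $r^0$. By Proposition \ref{models-prop}(i), extensions of our data over $R$, with \eqref{cut-eq} ignored, correspond to those $s$ for which $r$ is admissible and $z$ lies in the lattice. Each of these conditions is vacuous or is a lower bound on $s$, and by \eqref{cut-eq} over $K$ they are not all vacuous. By Proposition \ref{models-prop}(ii), the special fiber satisfies \eqref{cut-eq} if and only if one of the bounds is attained. This happens for exactly one $s$, the smallest one allowed. So $\XX$ is proper. Its diagonal is affine, hence finite.
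\end{proof}

\begin{prop}\label{ample-prop}
For every integer $c>g^2$ the line bundle $M=cN-\la$ is ample on $\XX$. In particular, $X$ is projective over $\Z$.
\end{prop}

\begin{proof}
Since $X$ is proper, it suffices to work over an algebraically closed field. The bundle $N$ is nef: on a complete curve either $z$ is a nonzero section, or Corollary \ref{models-cor}(iii) applies to some $\psi_i\simeq N$.

Let $V$ be an integral closed substack of dimension $d>0$, with generic set of gaps $G$. By Lemma \ref{gap-lem},
\begin{equation}\label{M-eq}
M|_V=E+\epsilon N,
\end{equation}
where $E$ is the divisor of zeros of $P_G$ and $\epsilon=c-|w(G)|>0$. Taking $d=1$, we see that $M$ is nef. By the Nakai--Moishezon criterion for proper algebraic spaces \cite[Thm.\ 3.11]{Kollar}, it remains to show that $M^d\cdot V>0$ for all $V$. We use induction on $d$. In the expression
$$M^d\cdot V=M^{d-1}\cdot E+\epsilon\,M^{d-1}\cdot N\cdot V$$
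the last term is a product of nef classes, so it is nonnegative. If $E\neq0$, the first term is positive by induction.

Suppose that $E=0$. Then $V$ lies in $[(\wt{\UU}[G]\times\A^1)/\G_m]$. By Lemma \ref{affine-lem}, the coarse space of $\wt{\UU}[G]\times\A^1$ is $\Spec(B)$ for a nonnegatively graded ring $B$. The points of $V$ have finite automorphism groups, so they correspond to nontrivial $\G_m$-orbits. We get a morphism $V\to\Proj(B)$, injective on points, under which an ample bundle pulls back to a positive multiple of $N$. Thus $N$ is ample on $V$, and by \eqref{M-eq} so is $M$.
\end{proof}

\subsection{The quotients and the semistable loci}

Let $C\in\UU_{g,n}$ be a curve over an algebraically closed field. Choose formal parameters $t_i$ that are standard for $i\in I(C)$, and set
$$\Delta(C)=\operatorname{Conv}\{w(S)\mid P_S\neq0\}+\sum_{i\notin I(C)}\R_{\ge0}\be_i.$$
For $i\in I(C)$ and $m\gg0$ the element $t_i^{-m}$ lies in the conductor, so the coordinates $w_i(S)$ occurring here are bounded. By Dickson's lemma, finitely many $S$ suffice, and $\Delta(C)$ is a rational polyhedron. It is given by the inequalities
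\begin{equation}\label{mu-eq}
\lan\chi,r\ran\ge\mu(r):=\min_{P_S\neq0}\lan w(S),r\ran\quad\text{for all admissible } r\in\Z^n.
\end{equation}

Let $\VV\sub\UU_{g,n}$ be a closed substack, and $\wt{\VV}$ its preimage in $\wt{\UU}_{g,n}$. For $\chi\in\Q^n$, the class $L_\chi$ is a fractional $T$-linearization of $-\la$ on $\wt{\VV}$. As usual, a point is {\it $\chi$-semistable} if some section over $\VV$ of a positive multiple of $L_\chi$ is nonzero at it. It is {\it $\chi$-stable} if, in addition, its orbit is closed in the semistable locus and its stabilizer is finite. For $g=1$ over $\Z[1/6]$, the following result is proved in \cite{P-g1}.

\begin{thm}\label{GIT-thm}
(i) The coarse space $\wt{V}$ is quasiprojective over $\Z$, and $-\la$ is ample on it. For $\chi\in\Q^n$ and sufficiently divisible $d$, the ring $\bigoplus_{m\ge0}H^0(\VV,mdL_\chi)$ is finitely generated. Its $\Proj$ is projective over $\Z$ and is a good quotient by $T$ of the $\chi$-semistable locus in $\wt{V}$.

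\noindent
(ii) A curve $C$ is $\chi$-semistable if and only if $\chi\in\Delta(C)$. It is $\chi$-stable if and only if $\chi$ lies in the interior of $\Delta(C)$.

\noindent
(iii) In a bounded region of $\Q^n$, the semistable and stable loci depend only on the position of $\chi$ relative to finitely many hyperplanes. Away from these hyperplanes the two loci coincide. Whenever they coincide, they form a proper open substack of $\VV$ whose coarse space is the quotient in (i).
\end{thm}

\begin{proof}
(i) Let $\XX_\VV\sub\XX$ be the preimage of $\VV$, and fix an integer $c>\max(g^2,|\chi|)$. The first assertion follows from Proposition \ref{ample-prop}, since $z$ trivializes $N$ on $\wt{\VV}$.

The stack $[\XX_\VV/T]$ is open in $\VV\times[\A^1/\G_m]$. On it we have the class
$$M_\chi=L_\chi+(c-|\chi|)N,$$
which is a linearization of the ample bundle $M$. Since $z$ is not a zero divisor, sections of $mM_\chi$ restrict injectively to the locus $z\neq0$, which is $\VV$. Conversely, a section $\sigma$ of $mL_\chi$ on $\VV$ extends as $\sigma z^{m(c-|\chi|)}$. So our ring is the ring of $T$-invariant sections of an ample bundle on the projective scheme $X_\VV$, and all semistable points of $X_\VV$ lie in $\wt{V}$. Now (i) is standard GIT.

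\noindent
(ii) We apply the Hilbert--Mumford criterion on $X_\VV$. Let $\tau\in\Z^n$ be a nonzero one-parameter subgroup. In $[\XX_\VV/T]$, the corresponding orbit map and its limit give an extension over $k[[\pi]]$ of the constant family over $k((\pi))$. The criterion asks that a constant nonzero section of $M_\chi$ have nonnegative order on this extension, for every $\tau$. For stability the order must be positive.

By the proof of Lemma \ref{proper-lem}, the extension is $\CC^r$ with $r=\tau+s(1,\ldots,1)$, where $s\ge0$ is minimal such that $r$ is admissible. On it, $\psi_i$ is generated by $\pi^{-r_i}dt_i$ and $N$ by $\pi^{-s}z$. The bundle $-\la$ is generated by the elements
\begin{equation}\label{rescale-eq}
P_S(u)=\pi^{\lan w(S),r\ran}P_S(t).
\end{equation}
So the order in question is
$$\lan\chi,r\ran-\mu(r)+s(c-|\chi|).$$
The last term is nonnegative, and it is positive if $r=0$. Every admissible $r\neq0$ occurs with $s=0$. Hence (ii) follows from \eqref{mu-eq}.

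\noindent
(iii) On a bounded region we can use a single $c$. Stability is then determined by the weight polytopes of the points of $X_\VV$, of which there are finitely many. When all semistable points are stable, $T$ acts properly on them with a geometric quotient.
\end{proof}

For $\VV=\VV_{g,n}$ we denote the quotient by $\ov{M}_{g,n}(\chi)$.

\section{Geometric characterizations of stabilities}

\subsection{Curves with nonspecial divisors}\label{ns-sec}

Fix $\ba\in\Z^n_{\ge0}$ with $|\ba|=g$. Set $D_\ba=\sum a_ip_i$ and $S_\ba=\{(i,m)\mid 1\le m\le a_i\}$, and abbreviate $P_\ba=P_{S_\ba}$, $w(\ba)=w(S_\ba)$. Then $P_\ba$ is the determinant of the map $H^0(\OO(D_\ba)/\OO)\to H^1(\OO)$. So it is a global section of $L_{w(\ba)}$, and its nonvanishing locus is the stack $\UU^{ns}_{g,n}(\ba)$ of curves with $h^1(D_\ba)=0$. By Proposition \ref{ample-prop}, the preimage $\wt{\UU}^{ns}_{g,n}(\ba)\sub\wt{\UU}_{g,n}$ of this stack has an affine coarse space. A point of it is {\it $\theta$-semistable}, for $\theta\in\Q^n$, if some function of weight $m\theta$ with $m>0$ is nonzero there.

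Set $a=\max_ia_i$, and define $\rho\in\Q^n$ by $\rho_i=(a+1)/(a_i+1)$. For $m>a_i$ one has $m\rho_i\ge a+1$, while for $l\le a_j$ one has $l\rho_j\le a$. It follows that
\begin{equation}\label{rho-eq}
\lan w(S)-w(\ba),\rho\ran\ge1\quad\text{for } S\neq S_\ba.
\end{equation}
Equality holds exactly for the sets $S_{ij}$ obtained from $S_\ba$ by adding $(i,a_i+1)$ and removing $(j,a_j)$, where $a_j=a$.

\begin{prop}\label{ns-prop}
(i) For $\theta\in\Q^n$ and small rational $\epsilon>0$, the $(w(\ba)+\epsilon\theta)$-semistable locus in $\wt{\UU}_{g,n}$ is the $\theta$-semistable locus in $\wt{\UU}^{ns}_{g,n}(\ba)$.

\noindent
(ii) Let all $\theta_i$ be positive. Then $C\in\UU^{ns}_{g,n}(\ba)$ is $\theta$-semistable if and only if for each $i\in I(C)$ the conductor of $C$ vanishes at $q_i$ to order at least $a_i+2$. Equivalently, for each $i\in I(C)$ one has $[t_i^{-m}]\neq0$ for some $m>a_i$, where $t_i$ is standard. All such curves are stable.
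\end{prop}

\begin{proof}
(i) By \eqref{rho-eq}, $w(\ba)\in\Delta(C)$ if and only if $P_\ba\neq0$. By Theorem \ref{GIT-thm}, for small $\epsilon$ every $(w(\ba)+\epsilon\theta)$-semistable curve is $w(\ba)$-semistable, hence lies in $\UU^{ns}_{g,n}(\ba)$. Dividing sections by powers of $P_\ba$, we see that it is $\theta$-semistable. Conversely, if $f$ is a function of weight $m\theta$, then $fP_\ba^l$ extends to a section of $lL_{w(\ba)+m\theta/l}$ over $\UU_{g,n}$ for all large $l$.

\noindent
(ii) Let $i\in I(C)$. A function with polar part $t_i^{-m}$ is $t_i^{-m}$ plus a constant on the component of $p_i$, and is constant on the other components. The component of $p_i$ meets the others only at the image of $q_i$, so all these constants agree. Thus $[t_i^{-m}]=0$ if and only if $t_i^{-m}\in A$. This shows that the two conditions are equivalent. If they fail for $i$, then $\Delta(C)$ lies in the half-space $\chi_i\le w_i(\ba)$, so $C$ is unstable.

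Assume that they hold. Let $r$ be admissible, with $\lan w(S)-w(\ba),r\ran\ge0$ whenever $P_S\neq0$. It suffices to show that all $r_i\ge0$, for then $\theta$ is interior to the tangent cone of $\Delta(C)$ at $w(\ba)$. Choose $i$ minimizing $(a_i+1)r_i$, and suppose $r_i<0$. Then $i\in I(C)$, so $[t_i^{-m}]\neq0$ for some $m>a_i$. This class can replace some element $[t_j^{-l}]$ of the basis indexed by $S_\ba$. Hence $mr_i\ge lr_j$, so $r_j<0$ and
$$(a_j+1)r_j<lr_j\le mr_i\le(a_i+1)r_i.$$
This contradicts the choice of $i$.
\end{proof}

We denote by $\ov{\UU}^{ns}_{g,n}(\ba)$ the proper stack of curves described in (ii). In characteristic zero its properness and independence of $\theta$ are known \cite[Thm.\ C]{P-krich}. For $\ba=(1,1)$ this is the (i)-stability of \cite{JP}.

\subsection{$\ZZ$-stability and projectivity of $\ov{M}_{g,n}(\ZZ)$}

\begin{lem}\label{two-lem}
Let $n=2$ and $I(C)=\emptyset$. Then $h^0(p_1)=h^0(p_2)=1$. If $h^0(p_1+p_2)>1$, then the gaps are $(1,1),\ldots,(1,g)$.
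\end{lem}

\begin{proof}
A nonconstant function in $H^0(\OO(p_i))$ identifies the component of $p_i$ with $\P^1$. As $g\ge1$, there is then a second component. The function is constant on it, so the two components meet in one point, and $i\in I(C)$. This proves the first assertion.

Hence a nonconstant $f\in H^0(\OO(p_1+p_2))$ has poles at both points. Its powers show that no $(2,m)$ is a gap. Multiplication by $f$ shows that if $(1,m)$ is not a gap then neither is $(1,m+1)$.
\end{proof}

\begin{thm}\label{projective-thm}
Let $\chi\in\bC_{g,n}$ be rational. Then a curve in $\VV_{g,n}$ is $\chi$-semistable if and only if it is $\ZZ$-stable, and in that case it is $\chi$-stable. Hence $\ov{M}_{g,n}(\ZZ)=\ov{M}_{g,n}(\chi)$ is projective over $\Z$, and $L_\chi$ is ample on it. For rational $\chi$ in the closure of $\bC_{g,n}$, the class $L_\chi$ is semiample on $\ov{M}_{g,n}(\ZZ)$.
\end{thm}

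\begin{proof}
Let $C$ be $\ZZ$-stable, with the set of gaps $G$. Then $\Delta(C)$ contains $w(G)+\R^n_{\ge0}$. We claim that it contains the open set $\bC_{g,n}$.

For $n\neq2$ this holds since $w_i(G)\le g^2$. Let $n=2$. If $h^0(p_1+p_2)=1$, then $(1,1)$ and $(2,1)$ are gaps, so $g_i\le g-1$ and $w_i(G)\le(g-1)^2$. Otherwise, $w(G)=\binom{g+1}{2}\be_1$ by Lemma \ref{two-lem}. By symmetry, $\Delta(C)$ also contains $\binom{g+1}{2}\be_2$, and the claim follows by convexity.

By Theorem \ref{GIT-thm}(ii), $C$ is stable for $\chi\in\bC_{g,n}$ and semistable for $\chi$ in the closure. The latter gives semiampleness. For $\chi\in\bC_{g,n}$, the image of $\ov{\MM}_{g,n}(\ZZ)$ in $\ov{M}_{g,n}(\chi)$ is dense, and it is closed by properness. So every fiber of the quotient map contains a $\ZZ$-stable curve. A fiber containing a stable orbit consists of that orbit alone, so there are no other semistable curves.
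\end{proof}

For $n=1$ the boundary point of $\bC_{g,1}$ gives an analog in every genus of the blow-down in \cite{P-contr}.

\begin{cor}
Let $g\ge2$. Over an algebraically closed field, a multiple of $g^2\psi_1-\la$ defines a morphism on $\ov{M}_{g,1}(\ZZ)$ that sends the locus $h^0(2p_1)=2$ to a point and is injective on its complement.
\end{cor}

\begin{proof}
We have $\Delta(C)=[w(G),\infty)$. So $C$ is $g^2$-stable unless its gaps are $1,3,\ldots,2g-1$, that is, unless $h^0(2p_1)=2$. The orbit closures of all curves with these gaps contain the vertex $o$ from the proof of Lemma \ref{affine-lem}, which is $g^2$-semistable. Thus the map to $\ov{M}_{g,1}(g^2)$ has the stated properties.
\end{proof}

\subsection{Ample combinations of $\la$ and $\psi_i$}

\begin{thm}\label{cone-thm}
Let $g\ge2$, and work over an algebraically closed field. A rational class $L=\sum\chi_i\psi_i-b\la$ is ample on $\ov{M}_{g,n}(\ZZ)$ if and only if $b>0$ and $\chi/b\in\bC_{g,n}$.
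\end{thm}

\begin{proof}
Sufficiency follows from Theorem \ref{projective-thm}. Assume that $L$ is ample. We test it on complete curves. Curves with planar singularities are smoothable, so by Corollary \ref{models-cor}(iv) they are $\ZZ$-stable as soon as $I(C)=\emptyset$.

{\bf Step 1}. Take a smooth curve of genus $g-2$ with $n+2$ distinct points. Glue the last two points into a tacnode, varying the identification of their tangent lines. This is a nonconstant family over $\G_m$, because the pointed normalization has finitely many automorphisms. After a finite base change it extends to a complete curve in $\ov{\MM}_{g,n}(\ZZ)$. The stable model of the normalization is constant, and $r=0$ at every point. So the proof of Corollary \ref{models-cor}(iii) gives $\deg\psi_i=0$ for all $i$. By Theorem \ref{projective-thm}, $\deg\la<0$. Hence $b>0$, and we may assume that $b=1$.

{\bf Step 2}. For $n=1$, the locus $h^0(2p_1)\ge2$ is closed and has positive dimension. On a complete curve in it we have $\la=g^2\psi_1$ by Lemma \ref{gap-lem}(ii). Since $\psi_1$ is nef, $\chi_1>g^2$.

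For $n=2$, the locus $h^0(p_1+p_2)\ge2$ is closed and has positive dimension. On a complete curve in it we have $\la=\binom{g+1}{2}\psi_1=\binom{g+1}{2}\psi_2$, by Lemma \ref{two-lem} and symmetry. Hence $\chi_1+\chi_2>\binom{g+1}{2}$.

{\bf Step 3}. Let $n\ge2$. Set $h=g-1$ if $n=2$, and $h=g$ if $n\ge3$. The equation
$$y^2+s_0^{2h+1}y=x^{2h+1}+s_1^{4h}x$$
is homogeneous for $\deg s_0=\deg s_1=1$, $\deg x=2$, $\deg y=2h+1$. Adding a smooth point $p_1$ at infinity, we get a family of integral curves of genus $h$ over the line with coordinates $(s_0:s_1)$. The gaps at $p_1$ are always $1,3,\ldots,2h-1$, and $x^h/y$ is a parameter there. So $\deg\psi_1=1$ and $\deg\la=h^2$.

The point $x=y=0$ is smooth on every fiber. At this point attach nodally a fixed smooth curve of genus $g-h$ carrying $p_2,\ldots,p_n$. The resulting curves have $I(C)=\emptyset$: the second component is stable, and the first is either smooth of positive genus or has a singular point away from the new node. The degree of $L$ on this family is $\chi_1-h^2$. Hence $\chi_1>h^2$, and the same holds for every $\chi_i$.
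\end{proof}

\section{From $\ZZ$-stable curves to curves with nonspecial divisors}

\subsection{Factorization into wall-crossings}

We keep the notation of Section \ref{ns-sec}. Let $\WW_\ba\sub\ov{\MM}_{g,n}(\ZZ)$ be the divisor $P_\ba=0$. By Proposition \ref{ns-prop}(ii), its complement is also a substack of $\ov{\UU}^{ns}_{g,n}(\ba)$. This defines the map $\phi_\ba$, which is birational onto the component of smoothable curves. Variation of GIT quotients \cite{DH,Thaddeus} now gives the following.

\begin{cor}\label{wall-cor}
For all $g$, $n$ and $\ba$, the map $\phi_\ba$ from $\ov{M}_{g,n}(\ZZ)$ to the coarse space of this component is a composition of finitely many wall-crossings
$$\ov{M}_{g,n}(\chi^+)\to\ov{M}_{g,n}(\chi^0)\leftarrow\ov{M}_{g,n}(\chi^-).$$
All these schemes are projective over $\Z$, and each $\ov{M}_{g,n}(\chi^\pm)$ is the coarse space of a proper open substack of $\VV_{g,n}$. All of them contain $\ov{M}_{g,n}(\ZZ)\setminus W_\ba$ as a dense open subset, over which the arrows are isomorphisms.
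\end{cor}

\begin{proof}
Join a general rational point of $\bC_{g,n}$ to $w(\ba)+\epsilon\theta$ by a segment, where all $\theta_i>0$ and $\epsilon$ is small. The segment meets the hyperplanes of Theorem \ref{GIT-thm}(iii) in finitely many points $\chi^0$. The arrows come from the inclusions of the semistable loci. The two ends are identified by Theorem \ref{projective-thm} and Proposition \ref{ns-prop}. A $\ZZ$-stable curve outside $\WW_\ba$ is stable at both ends, hence along the whole segment, since $\Delta(C)$ is convex.
\end{proof}

\subsection{Regularity of $\phi_\ba$}

Call a point of $\WW_\ba$ {\it simple} if $h^1(D_\ba+p_i)=0$ for all $i$, and $h^0(D_\ba-p_j)=1$ for some $j$ with $a_j=a$. At a point of $\WW_\ba$ the classes indexed by $S_\ba$ are linearly dependent. Hence at such a point
\begin{equation}\label{simple-eq}
P_{S_{ij}}\neq0\ \Longleftrightarrow\ h^1(D_\ba+p_i)=0\ \text{ and }\ h^0(D_\ba-p_j)=1.
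\end{equation}

\begin{lem}\label{arc-lem}
Let $\CC^0$ be a $\ZZ$-stable family over $R$, with special fiber $x$, on which $P_\ba$ vanishes to a finite order $e>0$. Extend $R$ so that $e\rho\in\Z^n$. Then the special fiber $C'$ of $\CC^{e\rho}$ lies in $\UU^{ns}_{g,n}(\ba)$ and has $I(C')=\{1,\ldots,n\}$. It lies in $\ov{\UU}^{ns}_{g,n}(\ba)$ if and only if $x$ is simple.
\end{lem}

\begin{proof}
By Proposition \ref{models-prop}(ii), $I(C')=\{1,\ldots,n\}$ and all the $u_i$ are standard. By \eqref{rescale-eq}, the order of $P_S(u)/P_\ba(u)$ is
$$e\bigl(\lan w(S)-w(\ba),\rho\ran-1\bigr)+\operatorname{ord}P_S(t).$$
By \eqref{rho-eq} this is nonnegative, so $P_\ba\neq0$ on $C'$. For $S\neq S_\ba$ it is zero exactly when $S$ is one of the $S_{ij}$ and $P_S(x)\neq0$. By Proposition \ref{ns-prop}(ii), $C'$ is stable if and only if for every $i$ there is $j$ with $P_{S_{ij}}(x)\neq0$. It remains to apply \eqref{simple-eq}.
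\end{proof}

\begin{thm}\label{regular-thm}
Let $g\ge2$.

\noindent
(i) Over $\C$, the indeterminacy locus of $\phi_\ba$ on $M_{g,n}$ is the set of nonsimple points of $W_\ba\cap M_{g,n}$.

\noindent
(ii) If $\ba=(2)$ or $\ba=(1,1)$, then $\phi_\ba$ extends to a morphism of stacks over $\Z$, which sends each geometric fiber of $\WW_\ba\to\Spec(\Z)$ to one point.

\noindent
(iii) For every other $\ba$ the map $\phi_\ba$ is not regular, even on the coarse spaces over $\C$.
\end{thm}

For $n=1$, regularity at the simple points is \cite[Thm.\ A]{P-contr}. The morphisms in (ii) are those of \cite{P-contr,JP}, now defined in all characteristics.

\begin{proof}
(i) Let $B$ be a smooth chart of $\MM_{g,n}$ on which $\la$ and the $\psi_i$ are trivialized. For sufficiently divisible $m$, the functions $f$ of weight $(m,\ldots,m)$ on $\wt{\UU}^{ns}_{g,n}(\ba)$ embed $\ov{U}^{ns}_{g,n}(\ba)$ into a projective space. So $\phi_\ba$ is given on $B$ by the rational functions $\hat f=P_\ba^{m|\rho|}f$. Along an arc as in Lemma \ref{arc-lem}, $\hat f$ is a unit times the value of $f$ on $\CC^{e\rho}$. By that lemma, the functions $\hat f$ are regular on $B$, and their common zeros are the nonsimple points of $\WW_\ba$. Since $B$ is smooth, it suffices to show that this base locus has codimension $\ge2$.

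At a nonsimple point one of the following occurs.

(a) A nonzero differential vanishes on a divisor of degree $g+1$ whose support consists of $l$ marked points. Then it has $\nu\le l+g-3$ distinct zeros. The strata of abelian differentials with $\nu$ zeros have dimension $2g+\nu-1$ (see \cite{KZ}). Discarding the scalar and adding the other $n-l$ points, we get at most $3g-5+n$ parameters.

(b) A nonconstant function has polar divisor of degree $d\le g-1$ whose support consists of $l$ marked points. By the Riemann--Hurwitz formula it has at most $2g-2+d+l$ branch points in $\A^1$. Modulo affine transformations of $\A^1$, and with the other $n-l$ points added, this gives at most $2g-4+d+n\le3g-5+n$ parameters.

As $\dim\MM_{g,n}=3g-3+n$, this proves (i).

\noindent
(ii) Here all $a_i$ equal $a$, so $\rho=(1,\ldots,1)$. By \eqref{simple-eq} and Lemmas \ref{gap-lem}(i) and \ref{two-lem}, no $P_{S_{ij}}$ vanishes anywhere on $\WW_\ba$.

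Let $\Spec(R)$ be a smooth chart of $\ov{\MM}_{2,n}(\ZZ)$ with formal parameters $t_i$ and with $\la$ trivialized. Then $h=P_\ba\in R$ is not a zero divisor. The algebra $A[1/h]$ has a basis consisting of $1$ and of elements $f_i[-m]$ with $m>a$, written as in \eqref{basis-eq} but with the sum over all $q\ge-a$. By Cramer's rule, $hf_i[-m]\in A$. Put $t_i=hu_i$. Then
$$h^mf_i[-m]=u_i^{-m}+\sum_{j,q}h^{m+q}\alpha_{ij}[-m,q]\,u_j^q$$
has coefficients in $R$, since $m+q\ge1$. Hence these elements, together with $1$, form an $R$-basis of the algebra $A'=A[1/h]\cap\bigoplus R((u_i))$. By Section \ref{gaps-sec}, $A'$ defines a family in $\UU^{ns}_{2,n}(\ba)$. The rings $R[[u_i]]$ do not depend on our choices, so these families glue to a morphism extending $\phi_\ba$. By Lemma \ref{arc-lem}, it lands in $\ov{\UU}^{ns}_{2,n}(\ba)$.

At a geometric point with $h=0$ our basis becomes
$$1,\qquad u_i^{-a-1}+\sum_j\beta_{ij}u_j^{-a},\qquad u_i^{-m}\ \ (m\ge a+2),$$
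where $\beta_{ij}=\pm P_{S_{ij}}\neq0$. Rescaling the $u_i$, we can make $\beta_{ii}=1$. This finishes the case $n=1$. For $n=2$, the product of the two middle elements must lie in the span of the basis, which forces $\beta_{12}=\beta_{21}=-1$.

\noindent
(iii) If $g\ge3$ then $g+1\le2g-2$. Every partition of $2g-2$ occurs as the orders of zeros of an abelian differential \cite{KZ}. So there is a smooth curve with $h^1(D_\ba+p_1)\neq0$, and (i) applies.

It remains to treat the case when $g=2$ and some $a_j$ is zero. We may assume that $\ba=(2,0,\ldots,0)$ or $\ba=(1,1,0,\ldots,0)$. Over a finite extension of $\C[[s]]$ consider the double cover $\CC'$ of $\P^1$ given by
$$y^2=(x^2-1)(x-s)(x^3-s^9).$$
The coordinates $x$, $x/s$ and $x/s^3$ give a nodal model with special fiber $Y_1\cup Y_2\cup Y_3$. Here $Y_1\simeq\P^1$ is the normalization of $y^2=x^4(x^2-1)$, the curve $Y_3$ is elliptic, and $Y_2\simeq\P^1$ meets $Y_1$ twice and $Y_3$ once. Choose a coordinate $\zeta$ on $Y_1$ such that the nodes are $0$ and $\infty$ and the covering involution is $\zeta\mapsto1/\zeta$. For $a_j=0$ let the $p_j$ be sections through distinct points of $Y_3$ other than the node. We choose the remaining sections, which pass through $Y_1$, in two ways.

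In the first family, $D_\ba$ is the fiber over $x=1$ if $a_1=2$, and the fiber over $x=2$ if $a_1=1$. In the second, the sections pass through the images of the previous points of $Y_1$ under $\zeta\mapsto2\zeta$. The two DM-stable limits are isomorphic. The $\ZZ$-stable limit replaces $Y_2$ by a singularity of genus $0$ with three branches, that is, by a transversal gluing. So both families have the same $\ZZ$-stable limit $C_0$.

Suppose that $\phi_\ba$ is regular at $C_0$. The first family shows that $C_0$ is in the closure of $W_\ba\cap M_{2,n}$. By the proof of (i), simple points are dense in this divisor. So Lemma \ref{arc-lem} and Corollary \ref{models-cor}(ii) give
\begin{equation}\label{I-eq}
I(\phi_\ba(C_0))=\{1,\ldots,n\}.
\end{equation}

In the second family, $D_\ba$ does not specialize to a fiber of $x$, so it is nonspecial on the special fiber of $\CC'$. Hence $P_S/P_\ba$ is integral whenever $S$ involves only the points with $a_i>0$. Take $r_i=0$ for $a_i>0$, and $r_j\gg0$ for $a_j=0$. By \eqref{rescale-eq}, the model $\CC^r$ then lies in $\UU^{ns}_{2,n}(\ba)$.

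Let $\CC^{r'}$ be the model lying in $\ov{\UU}^{ns}_{2,n}(\ba)$, so that its special fiber is $\phi_\ba(C_0)$. For any $\theta\in\Q^n_{>0}$ there is a function of weight $m\theta$, with $m>0$, that is a unit on $\CC^{r'}$. Its order on $\CC^r$ is $m\lan\theta,r-r'\ran$, which must be nonnegative. Since $\theta$ is arbitrary, $r'_1\le r_1=0$. By Proposition \ref{models-prop}(ii), this contradicts \eqref{I-eq}.
\end{proof}

\end{document}
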